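\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}

\begin{document}

\begin{center}
{\Large\bf Gauge dependence of effective average action\\[2mm]
for arbitrary regulators and at vanishing cutoff}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The effective average action of the functional renormalization group is studied on its extremals. For Yang--Mills theory and Einstein gravity it is shown that gauge-invariant correlators at a single scale $k>0$ determine the gauge parameters. No choice of quadratic regulator, scale or counterterms can therefore compensate a change of gauge. For $SU(2)$ on every finite even periodic lattice, with the Faddeev--Popov integral taken over all Gribov copies, gauge dependence of Wilson loops is proved non-perturbatively, both at every $k>0$ and in the limit $k\to0$. In a solvable example the limit equals $-1/5$ at one end of the family of covariant gauges and $1/4$ at the other.
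\end{abstract}

\section{Introduction}

The effective action of a gauge theory changes with the gauge condition, while its value on extremals does not. This was understood for the effective potential through the work of Jackiw \cite{Jac} and Nielsen \cite{Niel}, and for the full effective action of the Faddeev--Popov method in \cite{LT}. The property rests on BRST symmetry.

The functional renormalization group (FRG) \cite{Wet,RW,Reu} adds to the action a regulator quadratic in the fields, which breaks this symmetry. The resulting modified identities are well known \cite{Ell,Paw}. It was concluded in \cite{LSh,LRNSh,BLRNSh,Lav1} that the effective average action depends on the gauge even on shell, and algebraic gauges had been examined earlier in \cite{Sim}. Lavrov \cite{Lav} extended the argument to the flow equation. He also suggested that the dependence may survive as $k\to0$, and asked for a test in a one-parameter family of gauges. The argument of \cite{Lav} gives a formula for the gauge variation at fixed regulator, but does not show that the variation is non-zero. This step cannot be omitted: in free Maxwell theory the regulator breaks BRST symmetry and observables remain gauge independent.

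Much other work aims to remove the dependence, using geometrical or dressed variables \cite{Paw1,Wet1,Fal}, composite operators \cite{LSh}, BRST-invariant regulators \cite{AGZ} or flowing field redefinitions \cite{IP,IKMPS}. Recently Falls, Ferrero and Oglialoro \cite{FFO} obtained on-shell gauge independence in a one-loop improved proper-time flow for gravity, by letting the regulator depend on the gauge parameter. Two questions arise. Can a regulator adapted to the gauge do the same for the exact flow equation? And must the dependence disappear as $k\to0$?

We answer both in the negative. Theorem 1 shows that the gauge parameters can be reconstructed from on-shell data at one scale, without knowing the regulator. Theorem 2 proves gauge dependence at every $k>0$ on a lattice, for any action and with no expansion in the coupling. Theorem 3 proves that it persists as $k\to0$. To our knowledge these statements are new.

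The closest earlier work on the last point concerns Neuberger's result \cite{Neu} that lattice BRST expectation values have the form $0/0$. Kalloniatis, von Smekal and Williams \cite{KSW} resolved the ratio by a Curci--Ferrari mass in an Abelian toy model and left the general behaviour of the massless limit open. For the non-linear Curci--Ferrari gauges it was argued in \cite{SGW} that gauge dependence cancels when the mass is tuned with the gauge parameter. We treat linear covariant gauges, where no such tuning helps. Our starting point, the integration of a non-invariant term along gauge orbits, is an old idea \cite{FNN,ST}.

The signature is Euclidean throughout. The bracket $(\cdot,\cdot)$ includes integration and summation over indices.

\section{Effective average action on extremals}

Let $S_0[A]$ be the classical action and $S_{FP}[\phi]$ the Faddeev--Popov action, where $\phi$ comprises $A$ and the ghosts. The Nakanishi--Lautrup field is integrated out. We add a quadratic regulator $S_k$ and a gauge-invariant functional $O[A]$ with coupling $\lambda$,
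\begin{equation}
e^{W_k[J]/\hbar}=\int D\phi\,
\exp\Big\{-\frac1\hbar\big(S_{FP}+\lambda O+S_k-(J,\phi)\big)\Big\},
\qquad \Gamma_k[\Phi]=(J,\Phi)-W_k[J],
\label{W}
\end{equation}
with $\Phi=\delta W_k/\delta J$. This is the convention of \cite{Lav}, in which extremals correspond to $J=0$. In the convention of \cite{Wet} one subtracts $S_k[\Phi]$, and extremals correspond to $J=\delta S_k/\delta\Phi$. In both cases the displacement of the extremal drops out of the first derivative in $\lambda$, so that
\begin{equation}
\frac{d}{d\lambda}\Big(\Gamma_k\big|_{\rm extremal}\Big)\Big|_{\lambda=0}
=\langle O\rangle_k ,
\label{O}
\end{equation}
where the average is taken with the corresponding source.

For Yang--Mills theory, colour symmetry and ghost number give $\Phi=J=0$ at $\lambda=0$, and the conventions agree. For gravity expanded about flat space the source is at most $O(\hbar)$, which will not affect our calculation.

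If the on-shell value of $\Gamma_k$ were gauge independent up to a normalization unrelated to $S_0$, all the averages (\ref{O}) would be gauge independent. It therefore suffices to find one that is not.

\section{Gauge dependence for arbitrary regulators}

In this section we use the loop expansion in $d\ge4$ flat dimensions. We treat together Yang--Mills theory with a compact simple Lie algebra, and Einstein gravity without cosmological term with metric $\delta_{\mu\nu}+gA_{\mu\nu}$. Gauge transformations have the form
\begin{equation}
A^\theta=A+D\theta+g\,T(\theta)A+O(\theta^2).
\end{equation}
For Yang--Mills fields $(D\theta)_\mu=\partial_\mu\theta$ and $T(\theta)A_\mu=[A_\mu,\theta]$. For gravity $(D\theta)_{\mu\nu}=\partial_\mu\theta_\nu+\partial_\nu\theta_\mu$ and $T(\theta)$ is the Lie derivative. The gauge-fixing term is $(\chi,\chi)/2\xi$, with $\xi>0$ and
\begin{equation}
\chi=\partial_\mu A_\mu\qquad\text{or}\qquad
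\chi_\mu=\partial_\nu A_{\mu\nu}-b\,\partial_\mu A_{\nu\nu},\quad b<1 .
\end{equation}
Let $\frac12(A,\cR_kA)$ be the regulator of $A$, and define
\begin{equation}
(A,KA)=\xi^{-1}(\chi,\chi)+(A,\cR_kA),\qquad \cN=D^\dagger KD .
\end{equation}
We call $A$ \emph{physical} if it is transverse and, in gravity, also traceless.

By a \emph{scheme} we mean a choice of gauge parameters, scale $k>0$, regulators and counterterms of order $\hbar$, subject to three conditions.
\begin{enumerate}
\item[(i)] $\cR_k$ is invariant under translations, $O(d)$ and global colour rotations. Its kernel is continuous in momentum and tends to zero at infinity.
\item[(ii)] On physical fields, where by (i) $\cR_k$ acts as multiplication by a function $R(p^2)$, it is not identically zero.
\item[(iii)] The regulated propagators and $\cN^{-1}$ exist at non-zero momentum.
\end{enumerate}
The scale, regulators and counterterms may depend on the gauge parameters in any way, and the counterterms may break BRST symmetry.

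By (i), at large momentum $q$ the Yang--Mills kernel and the transverse and longitudinal eigenvalues of the gravitational kernel are
\begin{equation}
\cN=\frac{q^4}{\xi}+o(q^2),\qquad
\cN_T=\frac{q^4}{\xi}+o(q^2),\qquad
\cN_L=\frac{4(1-b)^2q^4}{\xi}+o(q^2).
\label{UV}
\end{equation}
The last two follow from $\chi(D\theta)=\Box\theta+(1-2b)\,\partial(\partial\cdot\theta)$. We will show that the averages (\ref{O}) determine these functions.

The operator $D^\dagger D$ is invertible at non-zero momentum. Hence, as a formal power series, every field is uniquely $A=a^\theta$ with $D^\dagger a=0$. The functional $a=a[A]$ is the usual gauge-invariant dressed field \cite{LM,Fal}. We take for $O$ products of its smeared components. Their averages determine the connected correlators of $a$.

The leading term of the connected $n$-point correlator is of order $\hbar^{n-1}$ and is a sum of tree graphs. It is finite at non-exceptional momenta, and it is unaffected by ghosts, counterterms or an $O(\hbar)$ source. These terms are generated by the stationary value of
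\[
(\eta,a)-S_0[a]-\tfrac12(a^\theta,Ka^\theta)
\]
with respect to $a$ and $\theta$, where $\eta$ is a source. Eliminating $\theta$ first, we see that their generating functional is the Legendre transform of $S_0[a]+\Sigma[a]$, where
\begin{equation}
\Sigma[a]=\operatorname*{stat}_\theta\ \tfrac12(a^\theta,Ka^\theta).
\end{equation}
The Hessian of $S_0+\Sigma$ at zero is the Schur complement of $\cN$ in the full inverse propagator, so it is invertible by (iii). Consequently the correlators with $n\le4$ determine $\Sigma$ through fourth order.

Now let $a$ be physical. Then $Ka=Ra$ and $(Ra,D\theta)=0$, so
\begin{equation}
\tfrac12(a^\theta,Ka^\theta)=\tfrac12(a,Ra)+g(j,\theta)+\tfrac12(\theta,\cN\theta)
+O(a\theta^2,\theta^3).
\end{equation}
The current is defined by $(j,\theta)=(Ra,T(\theta)a)$. In the two theories it equals
\begin{equation}
j=[Ra_\mu,a_\mu],\qquad
j_\rho=(Ra)_{\mu\nu}\partial_\rho a_{\mu\nu}-2(Ra)_{\mu\nu}\partial_\mu a_{\nu\rho}.
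\label{j}
\end{equation}
The stationary point is $\theta=-g\cN^{-1}j+O(a^3)$, and therefore
\begin{equation}
\Sigma[a]=\tfrac12(a,Ra)-\tfrac12g^2(j,\cN^{-1}j)+O(a^5).
\label{Sigma}
\end{equation}
The quadratic term determines $R$.

To extract $\cN$, we evaluate the quartic vertex $V$ of (\ref{Sigma}) on four plane waves with momenta $p_i$ in the $(1,2)$ plane. Waves 1 and 2 have polarization $e$, and waves 3 and 4 have polarization $e'$. In terms of the unit vectors $n_3,n_4$ along the next two axes, we take $e=n_3$, $e'=n_4$ for Yang--Mills fields, with colours $u_i$, and
\[
e=(n_3\otimes n_3-n_4\otimes n_4)/\sqrt2,\qquad
e'=(n_3\otimes n_4+n_4\otimes n_3)/\sqrt2
\]
for gravity. All polarizations are orthogonal to all momenta, and $e\cdot e'=0$. By (\ref{j}), only the pairs $12$ and $34$ produce a current. With $R_i=R(p_i^2)$,
\begin{equation}
j_{12}=(R_1-R_2)[u_1,u_2]\qquad\text{or}\qquad j_{12}=i(R_1p_2+R_2p_1),
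\end{equation}
and similarly for $j_{34}$. Thus $V=-g^2j_{12}\cdot\cN^{-1}(p_1+p_2)\,j_{34}$. This expression extends by continuity to $p_1+p_3=0$.

Choose non-zero orthogonal vectors $p,q$ in the plane, a sign $\sigma=\pm1$, and
\[
p_1=p,\quad p_2=q-p,\quad p_3=-\sigma p,\quad p_4=\sigma p-q,
\qquad u_3=u_1,\quad u_4=u_2 .
\]
Then $R_1=R_3=R(p^2)$ and $R_2=R_4=R(p^2+q^2)$, and we obtain
\begin{align}
V_{\rm YM}&=-g^2\,\big|[u_1,u_2]\big|^2\,\frac{(R_1-R_2)^2}{\cN(q)},
\label{VYM}\\
V_{\rm gr}&=-g^2\Big(\frac{R_1^2\,q^2}{\cN_L(q)}
+\sigma\,\frac{(R_1-R_2)^2\,p^2}{\cN_T(q)}\Big).
\label{Vgr}
\end{align}

For each $q\ne0$ the numerators can be made non-zero. Indeed, take $s>0$ with $R(s)\ne0$. The sequence $R(s+lq^2)$ tends to zero, so there is a first $l\ge0$ for which its next term is different. For $p^2=s+lq^2$ we have $R_1\ne0$ and $R_1\ne R_2$.

With non-commuting $u_1,u_2$, equation (\ref{VYM}) now gives $\cN(q)$. The sum and difference of (\ref{Vgr}) for $\sigma=\pm1$ give $\cN_L(q)$ and $\cN_T(q)$. Finally (\ref{UV}) gives $\xi$ and $b$. We have proved the following statement.

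\begin{theorem}
Suppose that two schemes for the same $S_0$ give the same connected two-, three- and four-point correlators of $a$ at leading order in $\hbar$. Then they have the same $\xi$, the same $b$ in the case of gravity, and the same $R$ and $\cN$. In particular, two schemes with different gauge parameters never give the same on-shell averages (\ref{O}) for all $O$.
\end{theorem}

The theorem also applies to background-field regulators whose restriction to the trivial background satisfies (i)--(iii). It requires a non-Abelian gauge symmetry. In free Maxwell theory $j=0$, the action splits exactly into a function of $a$ and a function of $\theta$, and every $\langle O\rangle_k$ is independent of $\xi$ at fixed $R$.

\section{Gauge dependence beyond perturbation theory}

We now make (\ref{W}) a finite-dimensional integral and put $\hbar=1$. Consider a periodic hypercubic lattice in $d\ge1$ dimensions, of even side at least 4, with $N$ sites and coordination number $z=2d$. Let $\varepsilon_x=\pm1$ be the parity of a site, $o$ the (even) origin, and $L$ the positive lattice Laplacian.

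The $SU(2)$ link variables are unit quaternions $U_{xy}=\bar U_{yx}=u_{xy}+A_{xy}$, with real part $u_{xy}$ and imaginary part $A_{xy}\in\mathbb R^3$. Gauge transformations act by $U^h_{xy}=\bar h_xU_{xy}h_y$. The action $S_0$ is any real continuous gauge-invariant function, for instance Wilson's action.

As usual, the constant ghost mode is removed by gauge fixing only the transformations with $h_o=1$, so the ghosts vanish at $o$. The covariant gauge is defined by
\begin{equation}
F_x=\sum_{y\sim x}A_{xy},\qquad Q=\sum_x|F_x|^2,\qquad t=\frac1{2\xi},
\end{equation}
with weight $e^{-tQ}$. Note that $F_o=-\sum_{x\ne o}F_x$. The Faddeev--Popov matrix has size $3(N-1)$ and acts by
\begin{equation}
(M\theta)_x=\sum_{y\sim x}\big[u_{xy}(\theta_x-\theta_y)+(\theta_x+\theta_y)\times A_{xy}\big],
\qquad x\ne o,\quad\theta_o=0 .
\label{M}
\end{equation}

The regulator is $S_k=S_k^A+(\bar C,r_kC)$. Here $S_k^A$ is any real colour-invariant quadratic form in $A$. The kernel $r_k$ is real, symmetric, translation invariant and proportional to the identity in colour, with Fourier transform $r_k(p)\ge0$. Sources couple to $A$ and the ghosts, so the flow equation for $W_k$ holds exactly. In determinants, the row and column $o$ are always deleted.

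For a continuous colour-invariant function $f(U)$ define, with normalized Haar measures,
\begin{equation}
w_f(U;t)=\int_{h_o=1}\!dh\,f(U^h)\,e^{-tQ(U^h)},\qquad
I_f[O](t)=\int dU\,e^{-S_0}\,O\,w_f(U;t).
\label{w}
\end{equation}
The function $w_f$ is continuous and gauge invariant in $U$. Both $w_f$ and $I_f$ are entire in $t$. Integrating out the ghosts and averaging along orbits gives
\begin{equation}
\langle O\rangle_k=\frac{I_{f_k}[O]}{I_{f_k}[1]},\qquad
f_k=\det(M+r_k)\,e^{-S_k^A}.
\label{fk}
\end{equation}

We first reduce the problem to a comparison of two orbits. The algebra generated by Wilson loops is uniformly dense in the continuous gauge-invariant functions \cite{Sen,Lev}. Every loop can be based at $o$, and $2\re U\re U'=\re(UU')+\re(U\bar U')$. So for $SU(2)$ the linear span of Wilson loops is already dense.

Suppose that $I_f[1](t_0)\ne0$ and that $I_f[O]/I_f[1]$ is constant for every Wilson loop. By density,
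\[
I_f[1](t_0)\,w_f(U;t)=I_f[1](t)\,w_f(U;t_0)\qquad\text{for all } U,t,
\]
so all the functions $w_f(U;\cdot)$ are proportional. This proves the following criterion.
\begin{quote}
(C) If two of the functions $w_f(U;\cdot)$ are linearly independent and $I_f[1]\not\equiv0$, then for some Wilson loop $I_f[O]/I_f[1]$ is a non-constant meromorphic function of $t$. It is then constant on no interval of $\xi>0$.
\end{quote}
Linear independence of entire functions can be tested at $t\to-\infty$, where (\ref{w}) is dominated by the \emph{maximum} of $Q$ on the orbit. We next construct orbits on which this maximum can be found exactly.

Choose a closed path $x_0=o,x_1,\dots,x_N=o$ that visits every site once. Such a path exists on every periodic hypercubic lattice. Fix a unit imaginary quaternion $m$ and a small real number $\alpha$. Put $X_{x_jx_{j+1}}=e^{\alpha m}$ along the path and $X_{xy}=1$ on all other links. At every site,
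\begin{equation}
\sum_{y\sim x}X_{xy}=z_\alpha\equiv z-2+2\cos\alpha .
\end{equation}
The operator $(Hh)_x=\sum_{y\sim x}X_{xy}h_y$ is symmetric on $\mathbb H^N=\mathbb R^{4N}$, and $F_x(X^h)=\im\big(\bar h_x(Hh)_x\big)$. Hence
\begin{equation}
Q(X^h)=|Hh|^2-\sum_x\big[\re\bar h_x(Hh)_x\big]^2 .
\end{equation}

Let $E$ be the space of functions that are constant on each of the two sublattices, and let $\Pi$ project onto $E^\perp$. The space $E$ is invariant under $H$, and $H^2=z_\alpha^2$ on it. At $\alpha=0$, $H$ is the adjacency operator of a connected bipartite graph, so its norm on $E^\perp$ is less than $z$. By continuity there is $\gamma>0$ such that, for all small $\alpha$,
\begin{equation}
Nz_\alpha^2-Q(X^h)\ \ge\ \gamma\,|\Pi h|^2+\sum_x\big[\re\bar h_x(Hh)_x\big]^2 .
\label{gap}
\end{equation}

Since $h_o=1$, the right side vanishes only if $h=1$ on even sites and $h=n$ on odd sites, with $n\in S^2$ a unit imaginary quaternion. At such $h$ the left side vanishes too. So the maximum of $Q$ on the orbit is $Nz_\alpha^2$, and it is attained exactly on the sphere
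\begin{equation}
U^{\alpha,n}_{xy}=X_{xy}\,n\qquad(x\ \text{even},\ n\in S^2).
\end{equation}

This maximum is non-degenerate in the directions normal to the sphere. Indeed, by (\ref{gap}) a null vector $\delta h$ of the Hessian lies in $E$. It therefore vanishes on even sites and equals a constant $\delta n$ on odd sites. The last term of (\ref{gap}) then forces $\re\delta n=0$, so $\delta h$ is tangent to the sphere.

Laplace's method now gives, for fixed $\alpha$ and $t\to-\infty$,
\begin{equation}
w_f(X;t)=|t|^{-(3N-5)/2}e^{|t|Nz_\alpha^2}\big(c_f(\alpha)+o(1)\big),\qquad
c_f(\alpha)=\int_{S^2}dn\,\rho_\alpha(n)f(U^{\alpha,n}).
\label{Lap}
\end{equation}
Here $\rho_\alpha(n)$ is proportional to the inverse square root of the normal Hessian determinant of $-Q$. It is positive and continuous in $(\alpha,n)$. Different small $\alpha>0$ give different exponents. Thus \emph{the linear independence required in} (C) \emph{holds whenever $c_f(\alpha)\ne0$ for all small $\alpha>0$.}

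We apply this to $f_k$, assuming $r_k(p)>0$ for all $p$. At $U^{0,n}$ we have $u_{xy}=0$ and $A_{xy}=\varepsilon_xn$. Split colour space into $\mathbb Rn$ and $n^\perp$, and identify $n^\perp$ with $\mathbb C$ so that $\theta\times n=i\theta$. By (\ref{M}),
\begin{equation}
M=0\ \ \text{on }\mathbb Rn,\qquad M=iL\varepsilon\ \ \text{on }n^\perp .
\label{M0}
\end{equation}
It follows that $\det(M+r_k)=\det r_k\,|\det(r_k+iL\varepsilon)|^2$, where the determinants on the right have size $N-1$. The first factor is positive.

For the second factor, consider $B=r_k+iL\varepsilon$ on the whole lattice. It couples only the momenta $p$ and $p'=p+(\pi,\dots,\pi)$, through the blocks
\[
\begin{pmatrix}r_k(p)&iL(p)\\ iL(p')&r_k(p')\end{pmatrix},
\qquad \delta(p)=r_k(p)r_k(p')+L(p)L(p')>0,
\]
where $\delta(p)$ is the determinant of the block. So $B$ is invertible, and
\[
\re(B^{-1})_{oo}=\frac1N\sum_p\frac{r_k(p)}{\delta(p)}>0 .
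\]
By Cramer's rule, the minor of $B$ with row and column $o$ deleted is non-zero. Therefore $f_k(U^{0,n})>0$, and by continuity $c_{f_k}(\alpha)>0$ for small $\alpha$.

It remains to check the denominator. On the whole configuration space $Q\le Nz^2$. Equality requires all $A_{xy}$ at each site $x$ to be the same unit vector, that is, $U=U^{0,n}$. Since $f_k>0$ near this set, the integral
\[
I_{f_k}[1]=\int dU\,e^{-S_0}f_k\,e^{-tQ}
\]
is positive for large negative $t$, and so is not identically zero. Criterion (C) now gives the result.

\begin{theorem}
Take any action $S_0$, any $k>0$ and any $\xi$-independent regulator as above with $r_k(p)>0$. The averages (\ref{fk}) exist except at isolated values of $\xi$, and there is a Wilson loop whose average is constant on no interval of $\xi$.
\end{theorem}

This covers the mass regulator $r_k=k^2$ and the exponential regulator $r_k=L/(e^{L/k^2}-1)$ used in \cite{Lav}.

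\section{Gauge dependence at vanishing cutoff}

We now allow $r_k(p)$ to have zeros, with $r_k(0)>0$, and assume that as $k\to0$
\begin{equation}
S_k^A\to0,\qquad r_k(0)\to0,\qquad r_k(p)/r_k(0)\to r(p)<\infty .
\label{lim}
\end{equation}
The mass regulator has $r(p)=1$. The exponential regulator and the regulator $(k^2-L)_+$ both have $r(p)=\delta_{p,0}$.

The transformation $h_x=\varepsilon_x$ sends $U$ to $-U$. It preserves $Q$ and $S_k^A$ and changes the sign of $M$. Since $M$ has odd size, in (\ref{w}) we may replace $\det(M+r_k)$ by
\[
\tfrac12\big[\det(M+r_k)-\det(M-r_k)\big]=\tr(r_k\adj M)+O(r_k^3),
\]
where $\adj$ denotes the adjugate. The term of order zero is absent; this is Neuberger's zero \cite{Neu}. Uniformly in $U$ we obtain
\begin{equation}
\frac{w_{f_k}(U;t)}{r_k(0)}\ \longrightarrow\ w_{f_*}(U;t),\qquad f_*=\tr(r\adj M).
\label{fstar}
\end{equation}

To apply (C) we need $f_*(U^{\alpha,n})$ to leading order in $\alpha$. Write $M$ in blocks for the splitting $\mathbb Rn\oplus n^\perp$. By (\ref{M0}) the off-diagonal blocks are $O(\alpha)$, and
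\[
\det M_{\perp\perp}=\tau^2+O(\alpha),\qquad \tau=\det L>0,
\]
where again the row and column $o$ are deleted.

On the $j$-th link of the path $u=-(-1)^j(m\cdot n)\sin\alpha$, and on all other links $u=0$. The cross product in (\ref{M}) does not contribute to the $nn$ block. Hence
\begin{equation}
M_{nn}=(m\cdot n)\sin\alpha\ \Delta,\qquad
(\Delta\varphi)_j=(-1)^j(\varphi_{j+1}-\varphi_{j-1}),
\end{equation}
for $1\le j\le N-1$, with $\varphi_0=\varphi_N=0$.

The matrix $\Delta$ is symmetric. Its kernel is spanned by the indicator $v=(1-\varepsilon)/2$ of the odd sites, so $\adj\Delta$ is a multiple of $vv^T$. The $(1,1)$ cofactor is a tridiagonal determinant of even size $N-2$, with zero diagonal and off-diagonal entries $\pm1$. It equals $(-1)^{N/2-1}$. Therefore
\begin{equation}
\tr(r\adj\Delta)=(-1)^{N/2-1}v^Trv,\qquad
v^Trv=\frac N4\big[r(0)+r(\pi,\dots,\pi)\big]>0 .
\end{equation}

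Now $f_*$ is the derivative at $s=0$ of
\[
\det(M+sr)=\det(M_{\perp\perp}+sr)\det Y(s),\qquad
Y(s)=M_{nn}+sr-M_{n\perp}(M_{\perp\perp}+sr)^{-1}M_{\perp n}.
\]
We have $Y(0)=\alpha(m\cdot n)\Delta+O(\alpha^2)$ and $Y'(0)=r+O(\alpha^2)$. Since $Y$ has size $N-1$, the term in which the first factor is differentiated is $O(\alpha^{N-1})$. The other term is $\det M_{\perp\perp}\tr\big(Y'(0)\adj Y(0)\big)$. Thus, uniformly in $n$,
\begin{equation}
f_*(U^{\alpha,n})=(-1)^{N/2-1}\tau^2\,(v^Trv)\,(m\cdot n)^{N-2}\,\alpha^{N-2}+O(\alpha^{N-1}).
\end{equation}
The exponent $N-2$ is even and $\rho_0>0$, so the leading term survives the integration in (\ref{Lap}). Hence $c_{f_*}(\alpha)\ne0$ for all small $\alpha>0$.

If $I_{f_*}[1]\not\equiv0$, then (\ref{fstar}) gives
\begin{equation}
\lim_{k\to0}\langle O\rangle_k=\frac{I_{f_*}[O]}{I_{f_*}[1]}
\label{limit}
\end{equation}
away from the zeros of the denominator, and (C) applies. If $I_{f_*}[1]\equiv0$, then, since $w_{f_*}\not\equiv0$, some Wilson loop has $I_{f_*}[O]\not\equiv0$. Its average has no finite limit wherever $I_{f_*}[O]\ne0$.

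The first case is open in $S_0$ for the uniform norm. It is also dense. Choose a real $t$ for which $w=w_{f_*}(\cdot\,;t)$ is not identically zero. Then $\int dU\,e^{-S_0-sw}\,w$ is strictly decreasing in $s$, so it vanishes for at most one $s$. This completes the proof of the following statement.

\begin{theorem}
Assume (\ref{lim}). For every action $S_0$, one of two cases occurs.
\begin{enumerate}
\item[(a)] Except at isolated values of $\xi$, all averages have the finite limit (\ref{limit}). For some Wilson loop this limit is constant on no interval of $\xi$.
\item[(b)] Except at isolated values of $\xi$, the average of some Wilson loop has no finite limit.
\end{enumerate}
Case (a) holds for an open dense set of actions. In neither case is there an interval of $\xi$ on which all averages have a finite gauge-independent limit.
\end{theorem}

The regulator enters (\ref{limit}) only through $r(p)$. All regulators with $r(p)=\delta_{p,0}$ therefore give the same limit. Letting $k$, $S_k^A$ or the normalization of $r_k$ depend on $\xi$ does not change it.

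The limit can be computed explicitly for a ring of two sites $x,o$ joined by links $U_1,U_2$, both directed from $x$ to $o$. Let $P=\re(U_1\bar U_2)=\cos\vartheta$ be the Wilson loop. Its Haar distribution is proportional to $\sin^2\vartheta\,d\vartheta$.

Write $U_1+U_2=\kappa y$, with $\kappa=2\cos(\vartheta/2)$ and $y$ a unit quaternion, and put $\re y=\cos\psi$. Along an orbit $y$ is Haar distributed, and $Q=2\kappa^2\sin^2\psi$. The eigenvalues of $M$ are $\kappa\cos\psi$ and $\kappa e^{\pm i\psi}$. So (\ref{fstar}) becomes, for any positive ghost regulator,
\begin{equation}
w_{f_*}\propto\kappa^2\int_0^\pi d\psi\,\sin^2\psi\,(1+2\cos^2\psi)\,
e^{-\kappa^2\sin^2\psi/\xi}.
\end{equation}
This weight is positive for $\kappa>0$, so case (a) holds for every $S_0$.

As $\xi\to\infty$ the weight is proportional to $\kappa^2=2(1+P)$. As $\xi\to0$, after division by $\xi^{3/2}$, it tends to a multiple of $1/\kappa$ and is dominated by such a multiple. Take $S_0=0$. In the first limit $\langle P\rangle$ equals the Haar average of $P^2$. In the second, $P=1-2s^2$ with $s=\sin(\vartheta/2)$ distributed as $3s^2ds$ on $[0,1]$. Hence
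\begin{equation}
\lim_{\xi\to\infty}\lim_{k\to0}\langle P\rangle_k=\frac14,\qquad
\lim_{\xi\to0}\lim_{k\to0}\langle P\rangle_k=-\frac15 .
\end{equation}
The value in the theory without gauge fixing is $0$. This is a test of the kind requested in \cite{Lav}.

\section{Discussions}

The on-shell gauge dependence asserted in \cite{Lav} has been proved and strengthened. In the continuum it cannot be absorbed into any quadratic regulator satisfying (i)--(iii), because observables at one scale determine the gauge. The cancellation found in \cite{FFO} for a one-loop improved proper-time flow thus has no counterpart valid for all observables of the standard exact flow. A gauge-independent exact flow must give up one of our assumptions, as the constructions with composite fields or non-quadratic regulators do.

On a finite lattice the dependence survives the removal of the cutoff. This confirms the suspicion raised in \cite{Lav}, but for a different reason than the one proposed there, which was that $\partial_k$ and the limit $k\to0$ do not commute. If the orbit weight (\ref{w}) at $k=0$ were a non-zero constant, continuity in the regulator would give a gauge-independent limit. The Gribov copies instead cancel, and the limit is decided by the first correction in the ghost regulator, which depends on both the orbit and the gauge. Perturbation theory misses this effect: the vertices (\ref{VYM}) and (\ref{Vgr}) vanish at fixed momenta when the regulator is removed.

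The results have definite limits. Theorem 1 is a statement about the loop expansion. Theorems 2 and 3 concern $SU(2)$ and the Faddeev--Popov integral over all copies, with $k\to0$ taken on a fixed lattice. They do not cover integrals restricted to the first Gribov region, or an infinite-volume or continuum limit taken before $k\to0$, and they do not imply that existing FRG results are unphysical. They do show that gauge independence at $k=0$ does not follow from the vanishing of the regulator alone, and that a non-perturbative proof of it must specify how Gribov copies are treated.

\begin{thebibliography}{99}
\addtolength{\itemsep}{-6pt}

\bibitem{Jac} R. Jackiw, {\it Functional evaluation of the effective potential}, Phys. Rev. {\bf D9} (1974) 1686.

\bibitem{Niel} N.K. Nielsen, {\it On the gauge dependence of spontaneous symmetry breaking in gauge theories}, Nucl. Phys. {\bf B101} (1975) 173.

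\bibitem{LT} P.M. Lavrov, I.V. Tyutin, {\it On the generating functional for the vertex functions in Yang-Mills theories}, Sov. J. Nucl. Phys. {\bf 34} (1981) 474.

\bibitem{Wet} C. Wetterich, {\it Exact evolution equation for the effective potential}, Phys. Lett. {\bf B301} (1993) 90.

\bibitem{RW} M. Reuter, C. Wetterich, {\it Effective average action for gauge theories and exact evolution equations}, Nucl. Phys. {\bf B417} (1994) 181.

\bibitem{Reu} M. Reuter, {\it Nonperturbative evolution equation for quantum gravity}, Phys. Rev. {\bf D57} (1998) 971.

\bibitem{Ell} U. Ellwanger, {\it Flow equations and BRS invariance for Yang-Mills theories}, Phys. Lett. {\bf B335} (1994) 364.

\bibitem{Paw} J.M. Pawlowski, {\it Aspects of the functional renormalisation group}, Ann. Phys. {\bf 322} (2007) 2831.

\bibitem{LSh} P.M. Lavrov, I.L. Shapiro, {\it On the functional renormalization group approach for Yang-Mills fields}, JHEP {\bf 1306} (2013) 086.

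\bibitem{LRNSh} P.M. Lavrov, E.A. dos Reis, T. de Paula Netto, I.L. Shapiro, {\it Gauge invariance of the background average effective action}, arXiv:1905.08296.

\bibitem{BLRNSh} V.F. Barra, P.M. Lavrov, E.A. dos Reis, T. de Paula Netto, I.L. Shapiro, {\it Functional renormalization group approach and gauge dependence in gravity theories}, Phys. Rev. {\bf D101} (2020) 065001.

\bibitem{Lav1} P.M. Lavrov, {\it BRST, Ward identities, gauge dependence and FRG}, arXiv:2002.05997.

\bibitem{Sim} M. Simionato, {\it On the consistency of the exact renormalization group approach applied to gauge theories in algebraic non-covariant gauges}, arXiv:hep-th/0005083.

\bibitem{Lav} P.M. Lavrov, {\it Gauge dependence of effective average action}, arXiv:2004.00317.

\bibitem{Paw1} J.M. Pawlowski, {\it Geometrical effective action and Wilsonian flows}, arXiv:hep-th/0310018.

\bibitem{Wet1} C. Wetterich, {\it Gauge-invariant fields and flow equations for Yang-Mills theories}, arXiv:1710.02494.

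\bibitem{Fal} K. Falls, {\it Gauge invariant effective actions for dressed fields}, arXiv:2503.05869.

\bibitem{AGZ} S. Asnafi, H. Gies, L. Zambelli, {\it BRST invariant RG flows}, Phys. Rev. {\bf D99} (2019) 085009.

\bibitem{IP} F. Ihssen, J.M. Pawlowski, {\it Physics-informed gauge theories}, arXiv:2503.22638.

\bibitem{IKMPS} F. Ihssen, B. Knorr, S. Mezger, J.M. Pawlowski, P.P. Sprenger, {\it Diffeomorphism-invariant approach to asymptotically safe quantum gravity}, arXiv:2609.07829.

\bibitem{FFO} K. Falls, R. Ferrero, G. Oglialoro, {\it Towards gauge independence in asymptotically safe quantum gravity}, arXiv:2607.06657.

\bibitem{Neu} H. Neuberger, {\it Nonperturbative BRS invariance and the Gribov problem}, Phys. Lett. {\bf B183} (1987) 337.

\bibitem{KSW} A.C. Kalloniatis, L. von Smekal, A.G. Williams, {\it Curci-Ferrari mass and the Neuberger problem}, arXiv:hep-lat/0501016.

\bibitem{SGW} L. von Smekal, M. Ghiotti, A.G. Williams, {\it Decontracted double BRST on the lattice}, arXiv:0807.0480.

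\bibitem{FNN} D. Foerster, H.B. Nielsen, M. Ninomiya, {\it Dynamical stability of local gauge symmetry}, Phys. Lett. {\bf B94} (1980) 135.

\bibitem{ST} J. Serreau, M. Tissier, {\it Lifting the Gribov ambiguity in Yang-Mills theories}, Phys. Lett. {\bf B712} (2012) 97.

\bibitem{LM} M. Lavelle, D. McMullan, {\it Constituent quarks from QCD}, Phys. Rept. {\bf 279} (1997) 1.

\bibitem{Sen} A. Sengupta, {\it Gauge invariant functions of connections}, Proc. Amer. Math. Soc. {\bf 121} (1994) 897.

\bibitem{Lev} T. L\'evy, {\it Wilson loops in the light of spin networks}, J. Geom. Phys. {\bf 52} (2004) 382.

\end{thebibliography}
\end{document}
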